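\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\di{\mathrm{div}\,}
\def\bR{\mathbb{R}}
\def\bT{\mathbb{T}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\def\Cap{\mathrm{cap}}
\def\av{\mathrm{av}}

\title{A characterization of the boundary conditions for the heat equation which are singular limits of boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all limits of the concentrating capacity problem in dimension $N\ge2$ when the scalar conductivity of the layer is an arbitrary function of space and time. They are exactly the well-posed linear boundary conditions which satisfy the Clausius inequality and store no more heat than the layer can hold. If the heat capacity may vary in time as well, the maximum principle is the only restriction. Semilinear layers produce every nonlinear boundary condition with a comparison principle.
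\end{abstract}

\section{Introduction}

We study the behavior as $\eps\to0$ of solutions to
\begin{equation}\label{layer}
\begin{array}{ll}
b_\eps u^\eps_t=\di(a_\eps\nabla u^\eps)+\chi_{\Omega_\eps}f&\text{in } Q:=\Omega\times(0,T),\\
a_\eps\,\partial u^\eps/\partial\nu=0&\text{on }\partial\Omega\times(0,T),\\
u^\eps(\cdot,0)=0&\text{in }\Omega .
\end{array}
\end{equation}
Here $\Omega$ is a smooth bounded domain of dimension $N\ge2$ and $d$ is the distance to $\partial\Omega$. In the bulk $\Omega_\eps=\{d>\eps\}$ we have $a_\eps=b_\eps=1$. In the layer $L_\eps=\{d<\eps\}$ the heat capacity is a large constant,
\begin{equation}\label{def-b}
b_\eps=\chi_{\Omega_\eps}+\phi(\eps)\chi_{L_\eps},\qquad \phi(\eps)\ge1,\qquad \eps\phi(\eps)\to\kappa\in[0,\infty].
\end{equation}
Giga, \L asica and Rybka \cite{GLR} treated a class of conductivities $a_\eps=a_\eps(d)$ satisfying a non-degeneracy assumption. They obtained in the limit the dynamic boundary condition
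$$
\kappa u_t+\frac{\partial u}{\partial\nu}=0,
$$
which is read as the Neumann condition for $\kappa=0$ and as the Dirichlet condition for $\kappa=\infty$. They also showed that the limit may change if the assumption is dropped.

Layers of this kind serve to justify boundary conditions by ordinary heat conduction. This raises the question of which boundary conditions can be justified in this way. We answer it for arbitrary positive scalar conductivities $a_\eps(x,t)$ in the layer, with no bounds uniform in $\eps$.

There are two physical obstructions. The first is the second law of thermodynamics. We use it in the form of the Clausius inequality for all convex entropies,
\begin{equation}\label{C}
\int_0^\tau\!\!\int_\Omega j(u)\,(u_t-\Delta u)\,dxdt\ge0 .
\end{equation}
Here $\tau\in(0,T]$ is arbitrary and $j$ is any nondecreasing Lipschitz function with $j(0)=0$. The second obstruction is that a component $\Gamma$ of $\partial\Omega$ cannot absorb more heat than $\kappa|\Gamma|$ while the temperature stays between $0$ and $1$. Our main result, contained in Theorems \ref{nec} and \ref{suff}, says that there are no others.

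\medskip
{\it Every sequence of problems \eqref{layer} has a convergent subsequence. The limits are exactly the heat equations with a well-posed linear boundary condition which satisfies \eqref{C} and whose heat capacity on each component $\Gamma$ of $\partial\Omega$ is at most $\kappa|\Gamma|$.}
\medskip

No formula for the boundary condition is assumed, see Definition \ref{def-bc}. It may be nonlocal along each component of the boundary, non-symmetric and time-dependent, and it may have memory. For instance, the oblique derivative condition $\partial u/\partial\nu+v\cdot\nabla_\Gamma u=0$ with $\mathrm{div}_\Gamma v=0$ is a limit of \eqref{layer} with $\kappa=0$, although the layer contains no convection. The delay condition $\partial u/\partial\nu+u(t)-u(t-r)=0$ is a limit with $\kappa=r$.

We next let the capacity of the layer depend on time too, so that heat is no longer conserved. By Theorem \ref{nonl}, the limits are then exactly the linear boundary conditions obeying the maximum principle. They include the conditions of Wentzell \cite{W} with arbitrary drift, surface diffusion and jumps along a component of the boundary. If a reaction term is allowed in the layer, we obtain every nonlinear boundary condition with a comparison principle.

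Earlier work on thin layers starts from a particular family of coefficients and computes its limit. The dynamic boundary condition was derived by Colli and Rodrigues \cite{CR} and, for degenerate conductivities, in \cite{GLR}. The recent paper \cite{GLR2} extends this derivation to smooth domains, the $p$-heat equation and the total variation flow. We refer to \cite{SV} for concentrated capacities with a change of phase, to \cite{BCF} for insulating layers, and to \cite{G} for a physical discussion of Wentzell conditions.

The closest classification theorem known to us is due to Camar-Eddine and Seppecher \cite{CS}. They identified the Mosco closure of the functionals $\int a|\nabla u|^2$ in dimension $N\ge3$ in terms of Dirichlet forms. Their limits are symmetric and have no memory. Stratified media were classified by means of Krein strings in \cite{KM,K}, and there the limits are translation invariant. Neither symmetry nor translation invariance is available in our problem, and our results also hold in the plane.

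Non-reciprocal heat transfer in time-modulated materials is studied in the physics literature \cite{TPB,T}. In the periodic models discussed there, modulation of the conductivity alone leaves the leading order homogenized equation reciprocal. Our theorem shows that high contrast removes this restriction.

Let us describe the proof of sufficiency. We first localize the Yosida approximation of the given operator to the layer, by a formula of IMS type. This replaces the boundary condition by a bounded causal rule saying where and when the heat absorbed by the layer is given back. We then carry out this rule, keeping the heat in transit in the outer part of the layer. The heat is moved by the principle of the counter-current exchanger: two bodies can swap their temperatures by successive contacts of small parts. This principle is classical, see \cite{MP}. Fritz and Rivera \cite{FR} used it to approximate measure-preserving maps by products of conditional expectations. Section \ref{s-fast} adapts it to the heat equation.

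The dependence of $a_\eps$ on time is essential, since time-independent layers give only limits which are self-adjoint up to time reversal. We do not characterize that smaller class, and we give no rates of convergence.

The paper is organized as follows. Section \ref{s-pre} contains definitions and examples. In Section \ref{s-nec} we prove compactness and the necessity of the two conditions. Section \ref{s-fast} shows what a layer can do in a very short time, and Section \ref{s-suff} uses this to prove sufficiency. Section \ref{s-non} deals with time-dependent capacities and nonlinear conditions.

\section{Preliminaries: layers and boundary conditions}\label{s-pre}

Throughout, $\Omega$ is a bounded domain in $\bR^N$ with smooth boundary, or the cylinder $\bT^{N-1}\times(0,1)$, and $N\ge2$. We denote by $\Gamma^l$ the components of $\partial\Omega$. For small $\eps$ the layer has one component $L^l_\eps$ adjacent to each $\Gamma^l$, and $|L^l_\eps|/\eps\to|\Gamma^l|$.

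An operator $M$ on an $L^2$ space over a finite measure is {\it doubly substochastic} if it preserves positivity, $M1\le1$ and $M^*1\le1$. It is {\it doubly stochastic} if both inequalities are equalities. Such operators are contractions in every $L^q$. An operator acting on functions of $(x,t)$ is {\it causal} if, for each $\tau$, it preserves the property of vanishing for $t<\tau$.

We call $a_\eps\in L^\infty(Q)$ {\it admissible} if $\mathrm{ess}\inf a_\eps>0$ and $a_\eps=1$ in $\Omega_\eps\times(0,T)$. For $f\in L^2(Q)$, problem \eqref{layer} then has a unique weak solution
$$
u^\eps(t)=\int_0^tE_{a_\eps}(t,s)\chi_{\Omega_\eps}f(s)\,ds .
$$
The evolution operators $E_{a_\eps}(t,s)$ are doubly stochastic for the measure $b_\eps dx$. We set $S_\eps f=\chi_{\Omega_\eps}u^\eps$, so that
\begin{equation}\label{bound}
\|S_\eps f\|_{L^q(Q)}\le T\|f\|_{L^q(Q)},\qquad q=2,\infty .
\end{equation}
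If $j$ is as in \eqref{C} and $J(s)=\int_0^sj$, then testing with $j(u^\eps)$ gives
\begin{equation}\label{entropy}
0\le\int_\Omega b_\eps J(u^\eps(\tau))\le\int_0^\tau\!\!\int_{\Omega_\eps}f\,j(u^\eps).
\end{equation}

We write $\cH u=u_t-\Delta u$. Let $\cX$ be the space of those $u\in L^2(Q)$ whose extension by zero to $t<0$ satisfies $\cH u\in L^2(\Omega\times(-\infty,T))$ in the sense of distributions. By interior regularity, such $u$ belong to $H^1(0,T;L^2_{loc}(\Omega))\cap L^2(0,T;H^2_{loc}(\Omega))$ and $u(0)=0$. If $\cH u\in C_c^\infty(Q)$, then $u\in C^\infty(\Omega\times[0,T])$.

By a {\it cutoff} we mean a function $\zeta\in C^\infty(\overline\Omega)$ which is constant near each $\Gamma^l$. For $u\in\cX$ we have $\zeta u\in\cX$ and
\begin{equation}\label{leib}
\cH(\zeta u)=\zeta\cH u-2\nabla\zeta\cdot\nabla u-u\Delta\zeta,\qquad
\int_Q\cH(\zeta u)=\int_Q(\zeta\cH u+u\Delta\zeta).
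\end{equation}
We identify a boundary condition with the set of functions satisfying it.

\begin{definition}\label{def-bc}
A (well-posed, linear) boundary condition is a linear subspace $D\subset\cX$ such that:\\
(B1) $D$ contains all $u\in\cX$ vanishing near $\partial\Omega$, and $\zeta D\subset D$ for every cutoff $\zeta$;\\
(B2) $\cH\colon D\to L^2(Q)$ has a bounded inverse $S\colon L^2(Q)\to L^2(Q)$, called the solution operator.\\
We say that $D$ satisfies the Clausius inequality if \eqref{C} holds for all $u\in D$. The heat capacity of $D$ on $\Gamma^l$ is
$$
\Cap_l(D)=\sup\Big\{\int_Q\cH u-\int_\Omega u(T):\ u\in D,\ 0\le u\le1,\ u=0\text{ near }\partial\Omega\setminus\Gamma^l\Big\}.
$$
\end{definition}

Condition (B1) says that membership in $D$ is decided near each component of the boundary separately. If $\partial\Omega$ is connected, its second half follows from the first. For $u$ smooth up to the boundary, the quantity under the supremum equals $-\int_0^T\!\int_{\Gamma^l}\partial u/\partial\nu$, the heat absorbed by $\Gamma^l$.

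\begin{remark}\rm
For smooth $u$, inequality \eqref{C} follows from $\int_0^\tau\!\int_{\partial\Omega}j(u)\,\partial u/\partial\nu\le0$. A family of examples is
$$
\frac{\partial u}{\partial\nu}+\kappa_0u_t+\partial_t\!\int_0^tk(t-s)u(s)\,ds-\sigma\Delta_\Gamma u+v\cdot\nabla_\Gamma u=0,
$$
where $\kappa_0,\sigma\ge0$ are constants, $\mathrm{div}_\Gamma v=0$, and $k\ge0$ is nonincreasing and integrable on $(0,T)$. The absorbed heat is at most $(\kappa_0+\int_0^Tk)|\Gamma^l|$. A constant $k$ gives the Robin condition, $k=\chi_{(0,r)}$ gives the delay condition, and $k(t)=t^{-\gamma}$ with $0<\gamma<1$ gives a fractional time derivative.
\end{remark}

\begin{remark}\rm
Convergence of $S_\eps$ also takes care of initial data. Let $u_0\in L^2(\Omega)$ have compact support and let $v$ solve the Neumann heat problem with datum $u_0$. Take $\zeta\in C_c^\infty(\Omega)$ equal to one near the support of $u_0$. If $u^\eps$ starts from $u_0$, then for small $\eps$ the difference $u^\eps-\zeta v$ solves \eqref{layer} with a source independent of $\eps$. General data $\chi_{\Omega_\eps}u_0$ are handled by density.
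\end{remark}

\section{Limits of boundary layers}\label{s-nec}

\begin{theorem}\label{nec}
Let $\eps_n\to0$, let \eqref{def-b} hold along this sequence, and let $a_{\eps_n}$ be admissible. Then a subsequence of $S_{\eps_n}$ converges strongly in $L^2(Q)$ to the solution operator of a boundary condition $D$. This condition satisfies the Clausius inequality, and $\Cap_l(D)\le\kappa|\Gamma^l|$ for all $l$.
\end{theorem}

\begin{proof}
We write $S_n$, $\Omega_n$, $b_n$ for the objects corresponding to $\eps_n$.

{\it Step (a).} For $f\in C_c^\infty(Q)$ the functions $S_nf$ are uniformly bounded and solve $\cH u=f$ in $\Omega_n\times(0,T)$ with zero initial data. By interior estimates they are precompact in $L^2(Q)$. A diagonal argument and \eqref{bound} give a subsequence such that $S_nf\to Sf$ for all $f\in L^2(Q)$. Clearly $Sf\in\cX$ and $\cH Sf=f$. Thus $D:=S(L^2(Q))$ satisfies (B2), and \eqref{C} follows from \eqref{entropy}.

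Suppose that $u_n$ solves the $n$-th problem with source $f_n$, where $f_n\to f$ in $L^2(Q)$. Then $\chi_{\Omega_n}u_n\to u=Sf$ in $L^2(Q)$. By interior estimates, $u_n\to u$ in $L^2(0,T;H^1_{loc}(\Omega))$ and $u_n(T)\to u(T)$ in $L^2_{loc}(\Omega)$.

{\it Step (b).} If $v\in\cX$ vanishes near $\partial\Omega$, then $S_n\cH v=v$ for large $n$, so $v\in D$. Now let $u=Sf$, let $u_n$ be the solutions with source $f$, and let $\zeta$ be a cutoff. For large $n$ the function $\zeta u_n$ solves the $n$-th problem with source
$$
\chi_{\Omega_n}\zeta f-2\nabla\zeta\cdot\nabla u_n-u_n\Delta\zeta .
$$
These sources converge to $\cH(\zeta u)$ in $L^2(Q)$. Hence $\zeta u=S\cH(\zeta u)\in D$, which proves (B1).

{\it Step (c).} Let $\kappa<\infty$ and let $u$ be a competitor in the definition of $\Cap_l(D)$. We apply Step (b) with a cutoff which vanishes near $\partial\Omega\setminus\Gamma^l$ and satisfies $\zeta u=u$. This gives solutions $u_n$ which vanish in all components of the layer except the $l$-th one. Their sources $f_n$ are supported in $\Omega_n\times(0,T)$ and converge to $\cH u$.

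Fix $\gamma>0$ and take $j(s)=\min\{(s-1)^+/\gamma,1\}$. Since $j(u)=0$, inequality \eqref{entropy} gives $\int b_nJ(u_n(T))\to0$. We have $s\le\min\{s,1+\gamma\}+J(s)$, so conservation of heat yields
$$
\int_Qf_n=\int_\Omega b_nu_n(T)\le\int_{\Omega_n}\min\{u_n(T),1+\gamma\}+(1+\gamma)\phi(\eps_n)|L^l_{\eps_n}|+o(1).
$$
By Fatou's lemma for functions bounded above,
$$
\int_Q\cH u\le\int_\Omega u(T)+(1+\gamma)\kappa|\Gamma^l| .
$$
It remains to let $\gamma\to0$.
\end{proof}

\section{Fast heat exchange in the layer}\label{s-fast}

In this section $\eps$ and $b=b_\eps$ are fixed, $H=L^2(\Omega,b\,dx)$, and $L$ is a component of $L_\eps$. Consider the operators $E_a(s,0)$, where $a$ is admissible and piecewise constant in time. Let $\cA$ be the set of strong limits of sequences $E_{a_n}(s_n,0)$ of such operators with $s_n\to0$. All these operators are contractions of the separable space $H$. Hence $\cA$ is closed under products and strong limits.

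\begin{theorem}\label{fast}
Every doubly stochastic operator on $L^2(L)$, extended by the identity outside $L$, belongs to $\cA$.
\end{theorem}

We need two lemmas. For a set $O$ of positive measure let $\av_Ov$ be the mean of $v$ over $O$ with respect to $b\,dx$. Let $\Pi_O$ be the orthogonal projection in $H$ which replaces $v$ by $\av_Ov$ on $O$ and leaves it unchanged elsewhere.

\begin{lemma}\label{aver}
We have $\Pi_O\in\cA$ for every measurable $O\subset L$ of positive measure. This remains true for any capacity $b(x)$ which is bounded above and away from zero.
\end{lemma}

\begin{proof}
Assume first that $O$ is a connected finite union of open balls with closures in $L$. Take $a=s^{-2}$ in $O$ and $a=1$ elsewhere. Then $E_s:=E_a(s,0)=e^{-G_s}$, where $G_s$ is the self-adjoint operator in $H$ given by the form
$$
q_s(v)=s^{-1}\int_O|\nabla v|^2+s\int_{\Omega\setminus O}|\nabla v|^2,\qquad v\in H^1(\Omega).
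$$
The spectral theorem gives $\|E_sv-v\|_H^2\le q_s(v)$ and $q_s(E_s^2v)\le\|v\|_H^2$.

Smooth functions which are constant on $O$ are dense in the range of $\Pi_O$, because $|\partial O|=0$. So the first inequality shows that $E_sv\to v$ on this range as $s\to0$. By the second inequality and the connectedness of $O$, all weak limit points of $E_s^2v$ lie in the range of $\Pi_O$. Hence, if $\Pi_Ov=0$, then $\|E_sv\|_H^2=(E_s^2v,v)_H\to0$. Thus $E_s\to\Pi_O$ strongly.

A general $O$ can be approximated in measure by finite unions of balls. Since $L$ is connected and $N\ge2$, these balls can be joined in $L$ by chains of balls of arbitrarily small total volume. We obtain sets $O_n$ of the previous type with $|O_n\triangle O|\to0$, and then $\Pi_{O_n}\to\Pi_O$ strongly.
\end{proof}

The next lemma is the counter-current principle, cf.\ \cite{MP,FR}. We include a proof for completeness.

\begin{lemma}\label{swap}
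Let $O,O'\subset L$ be disjoint sets of equal positive measure. The operator which replaces $v$ by $\av_{O'}v$ on $O$ and by $\av_Ov$ on $O'$ belongs to $\cA$.
\end{lemma}

\begin{proof}
Split $O$ and $O'$ into parts $O_1,\dots,O_n$ and $O'_1,\dots,O'_n$ of equal measure. Apply $\Pi_O\Pi_{O'}$, then the operators $\Pi_{O_i\cup O'_j}$ in the lexicographic order of $(i,j)$, and then $\Pi_O\Pi_{O'}$ again. The product belongs to $\cA$. It acts on the pair of means by a doubly stochastic $2\times2$ matrix. The diagonal entry $p_n$ of this matrix is the fraction of the heat initially in $O$ which ends in $O$. We must show that $p_n\to0$.

At the contact $(i,j)$ half of the heat is left in $O_i$ and passes to the contact $(i,j+1)$. The other half is left in $O'_j$ and passes to $(i+1,j)$. So the heat from $O_i$ performs a random walk starting at $(i,1)$. It ends in $O$ if and only if the second index increases $n$ times before the first one increases $n+1-i$ times. This is the event of at least $n$ heads in $2n-i$ tosses of a fair coin. By Chebyshev's inequality its probability is at most $2n/i^2$. Therefore
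$$
p_n\le\frac1n\sum_{i=1}^n\min\{1,2n/i^2\}=O(n^{-1/2}).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
Choose finite partitions of $L$ into cells of equal measure whose conditional expectations $\Pi_n$ converge strongly to the identity. Each $\Pi_n$ lies in $\cA$ by Lemma \ref{aver}. If $M$ is doubly stochastic, then $\Pi_nM\Pi_n\to M$ strongly, so it suffices to treat $\Pi_nM\Pi_n$.

This operator acts on the means over the cells $C_i$ by a doubly stochastic matrix. By Birkhoff's theorem, the matrix is a convex combination of permutations $\pi$ with weights $\lambda_\pi$. Split each $C_i$ into sets $C_{i,\pi}$ of measure $\lambda_\pi|C_i|$. We first apply $\Pi_n$. Next, for each $\pi$, we permute the values on the sets $C_{i,\pi}$ according to $\pi$, using the transpositions from Lemma \ref{swap}. Finally, we apply $\Pi_n$ again. The result is $\Pi_nM\Pi_n$.
\end{proof}

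\section{Derivation of the boundary conditions}\label{s-suff}

\subsection{The problem statement}

We now prove the converse of Theorem \ref{nec}.

\begin{theorem}\label{suff}
Let $\kappa\in[0,\infty]$. Let $D$ be a boundary condition with solution operator $S$, which satisfies the Clausius inequality and $\Cap_l(D)\le\kappa|\Gamma^l|$ for all $l$. Then there are numbers $\phi(\eps)\to\infty$ with $\eps\phi(\eps)\to\kappa$ and admissible conductivities $a_\eps$, piecewise constant in time, such that
$$
S_\eps f\to Sf\quad\text{in }L^2(Q)\quad\text{as }\eps\to0,\qquad\text{for all }f\in L^2(Q).
$$
If $\Cap_l(D)<\kappa|\Gamma^l|$ for all $l$, then any $\phi$ satisfying \eqref{def-b} may be used.
\end{theorem}

The theorem will follow from a statement about a layer of fixed width.

\begin{proposition}\label{fixed}
Let $D$ satisfy the Clausius inequality. Fix a small $\eps$, a number $\delta>0$ and $f_1,\dots,f_m\in C_c^\infty(\Omega_\eps\times(0,T))$. There is $\phi_0$ such that for every capacity $\phi>\phi_0$ of the layer one can find an admissible conductivity, piecewise constant in time, with
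$$
\|S_\eps f_i-Sf_i\|_{L^1(\Omega_\eps\times(0,T))}<\delta,\qquad i=1,\dots,m.
$$
If all $\Cap_l(D)$ are finite, we may take $\phi_0=2+\max_l\Cap_l(D)/|L^l_\eps|$.
\end{proposition}

\subsection{Exchange operators}

Let $A$ be the restriction of $\cH$ to $D$. It is densely defined, and it is accretive by \eqref{C} with $j(s)=s$. Since it has a bounded inverse, it is m-accretive. Thus for $\alpha>0$ the operators
$$
R_\alpha=\alpha(\alpha+A)^{-1},\qquad A_\alpha=AR_\alpha=\alpha(I-R_\alpha)
$$
are bounded. As $\alpha\to\infty$, the contractions $R_\alpha$ and $R_\alpha^*$ converge strongly to $I$. Also $A_\alpha v\to Av$ for $v\in D$, and $A^*_\alpha v\to A^*v$ for $v\in D(A^*)$. The first assertion below is the usual property of completely accretive operators \cite{BC}.

\begin{lemma}\label{res}
(a) The operator $R_\alpha$ is causal and doubly substochastic.\\
(b) If $0\le v\in D$, then $\int_QAv\ge0$. If $0\le v\in D(A^*)$, then $\int_QA^*v\ge0$.\\
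(c) For every cutoff $\psi\ge0$, regarded as a function on $Q$,
$$
A_\alpha\psi\ge-R_\alpha\Delta\psi,\qquad A^*_\alpha\psi\ge-R^*_\alpha\Delta\psi .
$$
\end{lemma}

\begin{proof}
(a) If $u=R_\alpha g$, then \eqref{C} reads $\int_0^\tau\!\int_\Omega(g-u)j(u)\ge0$. The choice $j(s)=s$ gives causality. The choice $j(s)=\min\{s,0\}$ gives positivity, and $j(s)=(s-1)^+$ gives $R_\alpha1\le1$. For $g\ge0$, taking $j(s)=\min\{s^+/\gamma,1\}$ and letting $\gamma\to0$ gives $\int_Qu\le\int_Qg$. This means that $R_\alpha^*1\le1$.

(b) We have $\int_QAv=\lim_\alpha\alpha\int_Qv(1-R_\alpha^*1)\ge0$. The argument for $A^*$ is the same.

(c) Let $g\ge0$ and $w=R_\alpha g$. Then $0\le\psi w\in D$, so (b) and \eqref{leib} give
\begin{equation}\label{key}
0\le\int_QA(\psi w)=\int_Q(\psi A_\alpha g+\Delta\psi\,R_\alpha g)=\int_Qg\,(A_\alpha^*\psi+R_\alpha^*\Delta\psi).
\end{equation}
This proves the second inequality.

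To prove the first one, we check that $A^*$ obeys the same product rule. By (B1), any $w\in D(A^*)$ solves $-w_t-\Delta w=A^*w$ with zero data at $t=T$. Hence $w\in L^2(0,T;H^1_{loc}(\Omega))$. For $u\in D$, formula \eqref{leib} and integration by parts on the support of $\nabla\psi$ yield
\begin{align*}
\int_Q\psi w\,Au&=\int_Qw\big(A(\psi u)+2\nabla\psi\cdot\nabla u+u\Delta\psi\big)\\
&=\int_Qu\big(\psi A^*w-2\nabla\psi\cdot\nabla w-w\Delta\psi\big).
\end{align*}
Thus $\psi w\in D(A^*)$ and $\int_QA^*(\psi w)=\int_Q(\psi A^*w+w\Delta\psi)$. We may now repeat \eqref{key} with $A^*$ in place of $A$.
\end{proof}

Let $L=L^l_\eps$. A bounded operator $B$ on $L^2(L\times(0,T))$ will be called an {\it exchange operator} if $B1\ge0$, $B^*1\ge0$, and $\beta I-B$ is causal and preserves positivity for some $\beta>0$. Equivalently,
\begin{equation}\label{BP}
B=\beta(I-P),\qquad P\text{ causal and doubly substochastic}.
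\end{equation}
We call $\int B1$ the {\it load} of $B$. A sum of exchange operators is an exchange operator, and the loads add up.

\begin{lemma}\label{loc}
Let $0\le\psi\le1$ be a cutoff vanishing outside $\overline L$. Set $c_\psi=0$ if $\psi$ vanishes near $\Gamma^l$, and $c_\psi=\Cap_l(D)$ otherwise. There are exchange operators $B_\alpha$ such that, as $\alpha\to\infty$,
$$
B_\alpha u\to\psi^2\cH u-\nabla(\psi^2)\cdot\nabla u\quad\text{in }L^1\text{ for all }u\in D,\qquad
\limsup\int B_\alpha1\le c_\psi+|L| .
$$
\end{lemma}

\begin{proof}
We define
$$
B_\alpha v=\psi A_\alpha(\psi v)+(\psi\Delta\psi+\rho_\alpha)v,\qquad
\rho_\alpha=\psi|\Delta\psi-R_\alpha\Delta\psi|+\psi|\Delta\psi-R^*_\alpha\Delta\psi| .
$$
The functions $\rho_\alpha$ are bounded and tend to zero in $L^2$. The operator $B_\alpha$ is a multiplication by a bounded function minus $\alpha\psi R_\alpha\psi$, and the latter is causal and preserves positivity. Lemma \ref{res}(c) gives $B_\alpha1\ge0$ and $B_\alpha^*1\ge0$. So $B_\alpha$ is an exchange operator.

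If $u\in D$, then $\psi u\in D$, and $B_\alpha u\to\psi\cH(\psi u)+\psi u\Delta\psi$ in $L^1$. By \eqref{leib} this is the required limit.

Finally, let $w=R_\alpha\psi$. Then $0\le w\le1$ and $w\to\psi$ in $L^2(Q)$. The first equality in \eqref{key}, with $g=\psi$, gives
$$
\int B_\alpha1=\int_QA(\psi w)+\int_Q(\psi-w)\Delta\psi+\int\rho_\alpha=\int_QA(\psi w)+o(1).
$$
The function $\psi w$ is a competitor in the definition of $\Cap_l(D)$. If it vanishes near $\partial\Omega$, then $\int_QA(\psi w)=\int_\Omega\psi w(T)$. In both cases $\int_QA(\psi w)\le c_\psi+|L|$.
\end{proof}

\subsection{Storage of heat}

We fix $\eps$, $\phi$ and $\eta\in(0,\eps)$, and we split the layer into an inner part $Z$ and a reservoir $V$:
$$
\Omega'=\Omega_{\eps-\eta},\qquad Z=\Omega'\cap L_\eps,\qquad V=L_{\eps-\eta},\qquad V^l=L^l_{\eps-\eta}.
$$
Let $\theta\in C^\infty(\overline\Omega)$ satisfy $0\le\theta\le1$, $\theta=1$ in $\Omega_\eps$ and $\{\theta>0\}=\Omega'$.

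The form $\int\theta|\nabla v|^2$ on $H^1(\Omega)$ is closable in $H$, because $\theta$ is locally bounded below in $\Omega'$. Let $G$ be the operator of its closure and $E(t)=e^{-tG}$. If closed nonnegative forms decrease to a closable form, then their operators converge in the strong resolvent sense to the operator of the closure, see \cite[Theorem S.16]{RS}. Hence, for the admissible conductivities $a_\sigma=\theta+\sigma(1-\theta)$,
\begin{equation}\label{sigma}
E_{a_\sigma}(t,0)\to E(t)\quad\text{strongly, uniformly in }t\in[0,T],\text{ as }\sigma\to0^+ .
\end{equation}
In particular, $E(t)$ is doubly stochastic. The operator $G$ vanishes on $C^\infty_c(V)$, hence on $L^2(V)$. Consequently, any $v\in H$ which is smooth in $\overline{\Omega'}$ lies in $D(G)$, and $Gv=-b^{-1}\di(\theta\nabla v)$.

For $f\in C_c^\infty(\Omega_\eps\times(0,T))$ and $u=Sf$ we set
\begin{equation}\label{F}
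F=b\chi_{\Omega'}u_t-\di(\theta\nabla u)-f .
\end{equation}
This function is smooth in $Z\times[0,T]$ up to the boundary and vanishes for $x\notin\overline Z$.

\begin{lemma}\label{store}
Let $B$ act on each $L^l_\eps\times(0,T)$ as an exchange operator with load less than $\phi|V^l|$. Given finitely many $f$ as above and $\delta>0$, there is an admissible conductivity, piecewise constant in time, such that for each of them
$$
\|S_\eps f-u\|_{L^1(\Omega_\eps\times(0,T))}\le T\|F+Bu\|_{L^1(L_\eps\times(0,T))}+\delta .
$$
\end{lemma}

\begin{proof}
We write the construction for a layer with one component $L$. In general it is performed in each component, and the errors are added.

{\it Step (a): discretization.} Write $B$ as in \eqref{BP}. Let $h=T/n$, $t_k=kh$ and $I_k=(t_{k-1},t_k)$. Partition $L$, up to a null set, into finitely many cells $C_i$ of positive measure and diameter at most $h$, each contained in $Z$ or in $V$. We call $c=C_i\times I_k$ a block, and we write $k(c)=k$.

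Let $\Pi$ be the conditional expectation with respect to the blocks. Let $\tau_h$ be the delay by $h$, with $\tau_hv=0$ for $t<h$. We set
$$
P_h=\tau_h\Pi P\Pi,\qquad B_h=\beta(I-P_h).
$$
Then $P_h$ is doubly substochastic and $P_h\to P$ strongly in $L^2$. We take $h$ so small that $\int B_h1<\phi|V|$ and $\lambda:=\beta h/\phi\le1$.

Add two symbols $0$ and $\infty$ to the blocks, with $k(0)=0$ and $k(\infty)=n+1$. For blocks $c,c'$ define the nonnegative numbers
$$
\mu(c,c')=\beta\int_{c'}P_h\chi_c,\qquad
\mu(0,c')=\beta\int_{c'}(1-P_h1),\qquad
\mu(c,\infty)=\beta\int_c(1-P_h^*1).
$$
By causality and the delay, $\mu(c,c')=0$ unless $k(c)<k(c')$. Sums over all indices, including $0$ and $\infty$, satisfy
\begin{equation}\label{balance}
\sum_{c'}\mu(c',c)=\beta|c|=\sum_{c'}\mu(c,c')\quad\text{for each block }c,\qquad\sum_{c'}\mu(0,c')=\int B_h1 .
\end{equation}

{\it Step (b): the reservoir.} We regard a pair $(c,c')$ as a parcel with heat capacity $\mu(c,c')$, which is in store during $I_k$ if $k(c)<k\le k(c')$. We assign to it a set $V(c,c')\subset V$ of measure $\mu(c,c')/\phi$, so that parcels in store at the same time have disjoint sets.

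For the parcels $(0,c')$ this is possible since $\int B_h1<\phi|V|$. We continue by induction on $k$. For a block $c$ with $k(c)=k$, let $V_c$ be the union of the sets $V(c',c)$ of the arriving parcels. By \eqref{balance} we have $\phi|V_c|=\beta|c|$, and we can partition $V_c$ into the sets $V(c,c')$ of the departing parcels.

We now define an operator $M_k$. For each block $c=C_i\times I_k$ it acts as follows:
\begin{itemize}
\item if $C_i\subset V$, it replaces $v$ on $V_c$ by $\av_{V_c}v$;
\item if $C_i\subset Z$, it replaces $v$ on $C_i$ by $(1-\lambda)v+\lambda\,\av_{V_c}v$, and on $V_c$ by $\av_{C_i}v$.
\end{itemize}
Elsewhere $v$ is unchanged. Since $|V_c|=\lambda|C_i|$, the operator $M_k$ is doubly stochastic. Let $U$ solve
\begin{equation}\label{ideal}
U_t+GU=f\ \text{ in each }I_k,\qquad U(t_k+)=M_kU(t_k-),\qquad U(0)=0 .
\end{equation}

{\it Step (c): the error.} Let $\bar u_c$ be the mean of $u$ over the block $c$, and let $\bar u_0=0$. For $t\in I_k$ we define a comparison function $W(t)$. It equals $u(t)$ in $\Omega'$, it equals $\bar u_c$ on $V(c,c')$ for each parcel in store, and it is zero in the rest of $V$. Then $W(0)=0$ and $W_t+GW=f+F/\phi$ in $I_k$. Moreover, for $k(c)=k$,
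\begin{equation}\label{arrive}
\av_{V_c}W(t_k-)=\frac1{\beta|c|}\sum_{c'}\mu(c',c)\bar u_{c'}=(P_hu)|_c .
\end{equation}

Let $e=U-W$, and let $\|\cdot\|$ be the norm of $L^1(\Omega,b\,dx)$. The error terms below are measured in this norm and are uniform in $k$. Put $g_k=\phi^{-1}\int_{I_k}F\,dt$. The set $\{F(t):0\le t\le T\}$ is compact in $H$ and $E$ is strongly continuous, so
$$
e(t_k-)=E(h)e(t_{k-1}+)-g_k+o(h).
$$
Since $g_k$ is supported in $Z$, we have $\|M_kg_k-g_k\|\le2\lambda\|g_k\|=O(h^2)$. As $M_k$ and $E(h)$ are contractions, we obtain
$$
\|e(t_k+)\|\le\|e(t_{k-1}+)\|+\|r_k-g_k\|+o(h),\qquad r_k:=M_kW(t_k-)-W(t_k+).
$$
We compute $r_k-g_k$ with the help of \eqref{arrive}. There are three cases, and outside of them $r_k=g_k=0$.
\begin{itemize}
\item In $Z$ we have $r_k=\lambda(P_hu-u(t_k))$. Since $u$ is smooth there,
$$
r_k-g_k=-\phi^{-1}\int_{I_k}(F+B_hu)\,dt+O(h^2).
$$
\item On $V_c$ with $C_i\subset Z$ we have $r_k=\av_{C_i}u(t_k)-\bar u_c$, which is $O(h)$ pointwise. These sets have total measure $O(h)$, so they contribute $O(h^2)$.
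\item On $V_c$ with $C_i\subset V$ we have $r_k=(P_hu)|_c-\bar u_c$. Since $F=0$ on $c$,
$$
\phi\int_{V_c}|r_k|=\beta|c|\,\big|(P_hu)|_c-\bar u_c\big|\le\int_c|F+B_hu| .
$$
\end{itemize}
We sum over $k$ and use $\|e(t)\|\le\|e(t_{k-1}+)\|+O(h)$ for $t\in I_k$. This gives
$$
\sup_t\|e(t)\|\le\|F+B_hu\|_{L^1}+o(1)=\|F+Bu\|_{L^1}+o(1)\qquad\text{as }h\to0 .
$$

{\it Step (d): back to the heat equation.} Fix $h$ so that the last error term is below $\delta/(2T)$ for all the given $f$. By Theorem \ref{fast}, each $M_k$ is a strong limit of evolution operators over time intervals of length $s\to0$. We use the corresponding conductivities on the intervals $(t_k,t_k+s)$, and we use $a_\sigma$ with $\sigma\to0$ at all other times.

By \eqref{sigma}, the resulting evolution operators between any two times outside the grid converge strongly to those of \eqref{ideal}. Duhamel's formula and dominated convergence show that the solutions of \eqref{layer} converge to $U$ in $L^2(Q)$. Since $W=u$ in $\Omega_\eps$, the lemma follows.
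\end{proof}

\subsection{Proofs of Proposition \ref{fixed} and Theorem \ref{suff}}

\begin{proof}[Proof of Proposition \ref{fixed}]
Let $\vartheta$ be a smooth function of $d$ with values in $[0,\pi/2]$, equal to $\pi/2$ for $d\le\eps/4$ and to $0$ for $d\ge\eps/2$. For $\eta<\eps/2$ let $\omega$ be a smooth function of $d$ with values in $[0,1]$. We require that $\omega=0$ for $d\ge\eps$, and that $\omega=1$ exactly for $d\le\eps-\eta$. We set
$$
\psi_1=\sin\vartheta,\qquad\psi_2=\omega\cos\vartheta,\qquad\theta=1-\omega^2 .
$$
Then $\theta+\psi_1^2+\psi_2^2=1$. Note that $\psi_1$ does not depend on $\eta$ and that $\psi_2$ vanishes near $\partial\Omega$. For $u=Sf_i$ the function \eqref{F} can be written as
\begin{equation}\label{split}
F=(\phi-\theta)\chi_Zu_t-\sum_{k=1,2}\big(\psi_k^2\cH u-\nabla(\psi_k^2)\cdot\nabla u\big).
\end{equation}
We fix $\delta'>0$ and choose the parameters in the following order.

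First, we apply Lemma \ref{loc} to $\psi_1$ in each component of the layer. We obtain an operator $B^1$ such that $B^1u$ is within $\delta'$, in $L^1$, of the term $k=1$ in \eqref{split}, for all $u=Sf_i$. Let $\ell_l$ be its load on $L^l_\eps$. We require that
\begin{equation}\label{room}
\ell_l+|L^l_\eps|<\phi|L^l_\eps|\qquad\text{for all }l .
\end{equation}
This holds for all sufficiently large $\phi$. Suppose that the capacities are finite and that $\phi>2+\max_l\Cap_l(D)/|L^l_\eps|$ is given in advance. Then the bound on the load in Lemma \ref{loc} allows us to choose $B^1$ so that \eqref{room} holds.

Second, we take $\eta$ so small that $\ell_l+|L^l_\eps|<\phi|V^l|$ and $\phi\int_0^T\!\int_Z|u_t|<\delta'$ for all $u=Sf_i$. This is possible because $u$ is smooth near $\partial\Omega_\eps\times[0,T]$.

Third, we apply Lemma \ref{loc} to $\psi_2$, for which $c_\psi=0$. We obtain $B^2$ approximating the term $k=2$ within $\delta'$, with load less than $\phi|V^l|-\ell_l$ on $L^l_\eps$.

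The operator $B=B^1+B^2$ satisfies the assumption of Lemma \ref{store}, and $\|F+Bu\|_{L^1}\le3\delta'$ by \eqref{split}. That lemma completes the proof if $\delta'$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Let $f_1,f_2,\ldots\in C_c^\infty(Q)$ be dense in $L^2(Q)$. Choose $m(\eps)\to\infty$ so that $f_1,\dots,f_{m(\eps)}$ are supported in $\Omega_\eps\times(0,T)$. We apply Proposition \ref{fixed} to these functions with $\delta=\eps$. If $\kappa=\infty$, we take any $\phi(\eps)>\max\{\phi_0,\eps^{-2}\}$. If $\kappa<\infty$, we take
$$
\phi(\eps)=2+\eps^{-1/2}+\max_l\frac{\kappa|\Gamma^l|}{|L^l_\eps|}.
$$
In both cases $\phi(\eps)\to\infty$ and $\eps\phi(\eps)\to\kappa$. If $\Cap_l(D)<\kappa|\Gamma^l|$ for all $l$, then any $\phi$ as in \eqref{def-b} exceeds $\phi_0$ for small $\eps$.

For each $i$ we get $S_\eps f_i\to Sf_i$ in measure. By \eqref{bound} with $q=\infty$, this convergence holds in $L^2(Q)$. By \eqref{bound} with $q=2$, it extends to all $f\in L^2(Q)$.
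\end{proof}

\section{Time-dependent capacity and nonlinear conditions}\label{s-non}

In this section we consider the equation
\begin{equation}\label{layer2}
b_\eps(x,t)u^\eps_t=\di(a_\eps(x,t)\nabla u^\eps)+g_\eps(x,t,u^\eps)+\chi_{\Omega_\eps}f
\end{equation}
with the boundary and initial conditions of \eqref{layer}. The coefficients $a_\eps,b_\eps$ are measurable, bounded above and away from zero, and piecewise constant in time. The function $g_\eps$ is bounded, measurable and Lipschitz in $u$. In $\Omega_\eps$ we require $a_\eps=b_\eps=1$ and $g_\eps=0$. The equation is solved on successive time intervals, with $u^\eps$ continuous in time with values in $L^2(\Omega)$. We call the layer {\it linear} if $g_\eps=0$.

A {\it solution map} is any map $S\colon C_c^\infty(Q)\to C^\infty(\Omega\times[0,T])$, not necessarily linear, such that $\cH Sf=f$ and $Sf(\cdot,0)=0$. We write $\Gamma^l_\rho=\Omega\cap\partial L^l_\rho$.

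\begin{definition}
A solution map satisfies the comparison principle if the following holds for all $l$, all $\tau\in(0,T]$ and all small $\rho$. Whenever $f_1,f_2$ vanish in $L_\rho\times(0,T)$,
\begin{equation}\label{M}
Sf_1-Sf_2\le\max_{\Gamma^l_\rho\times[0,\tau]}(Sf_1-Sf_2)\qquad\text{in }L^l_\rho\times[0,\tau].
\end{equation}
\end{definition}

For linear $S$ this is the maximum principle at the boundary. By Hopf's lemma, it holds for classical solutions under Wentzell conditions containing the normal derivative, if there are no jumps off $\Gamma^l$. It also holds for classical solutions under
$$
\frac{\partial u}{\partial\nu}+\kappa_0u_t+\mathcal G(x,t,u,\nabla_\Gamma u)=0,
$$
where $\kappa_0\ge0$ and $\mathcal G$ is nondecreasing in $u$.

We say that layers \eqref{layer2} converge to $S$ if $u^\eps\to Sf$ locally uniformly in $\Omega\times[0,T]$ for all $f\in C^\infty_c(Q)$.

\begin{theorem}\label{nonl}
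(1) Every sequence of linear layers with $\eps\to0$ has a subsequence converging to a linear solution map which satisfies the comparison principle.\\
(2) Every linear solution map satisfying the comparison principle is a limit of linear layers.\\
(3) Every solution map satisfying the comparison principle is a limit of layers \eqref{layer2}.
\end{theorem}

We first describe the fast operations which are now available. Fix $\eps$, a component $L$ of the layer and $\Theta>0$. We allow only reaction terms which vanish for $|u|\ge\Theta$.

A transition between two $m$-tuples $(v_i)$ and $(v_i')$ in $L^2(\Omega)$ is {\it attainable} if for all $\delta,K>0$ there is a layer on a time interval shorter than $\delta$ which carries each $v_i$ to within $\delta$ of $v_i'$, for every source with $|f|\le K$. A limit of attainable targets is attainable. Attainable transitions can also be composed. Indeed, we choose the second layer first and use the Lipschitz dependence of its solution on the initial datum, which is uniform in $f$.

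\begin{lemma}\label{gates}
The following operations give attainable transitions. Here $\av$ is the Lebesgue mean, and $v$ is unchanged outside the indicated sets.\\
(a) Replacing $v$ on $O\cup O'$ by $\lambda\,\av_Ov+(1-\lambda)\av_{O'}v$, where $O,O'\subset L$ are disjoint sets of positive measure and $\lambda\in[0,1]$. Linear layers suffice for this.\\
(b) Replacing $v$ on $O\subset L$ by $\gamma(v)$, where $\gamma$ is an increasing bi-Lipschitz bijection of $\bR$ equal to the identity outside $[-\Theta,\Theta]$.
\end{lemma}

\begin{proof}
(a) For $0<\lambda<1$ apply Lemma \ref{aver} to $O\cup O'$, with $b=\lambda/|O|$ on $O$, $b=(1-\lambda)/|O'|$ on $O'$ and $b=1$ elsewhere. In time $s$ the source changes the solution by at most $Ks$. The cases $\lambda=0,1$ follow by passing to the limit.

(b) Let $\gamma_\tau(r)=(1-\tau)r+\tau\gamma(r)$, and define $g_0$ by $g_0(\tau,\gamma_\tau(r))=\gamma(r)-r$. We take $a=b=1$ and $g=s^{-1}\chi_Og_0(t/s,u)$ on $(0,s)$. In the variable $\tau=t/s$ the equation reads
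$$
u_\tau=s\Delta u+\chi_Og_0(\tau,u)+s\chi_{\Omega_\eps}f .
$$
By Duhamel's formula and Gronwall's lemma, its solution converges in $L^2(\Omega)$ as $s\to0$ to the solution with $s=0$. The latter equals $\gamma_\tau(v)$ on $O$ and $v$ elsewhere.
\end{proof}

We may thus use disjoint subsets of $L$ as registers holding numbers. Operation (a) with $\lambda=1$ copies a number. Applied to copies, operation (a) forms any convex combination.

With the help of (b) we can also add constants, as long as all the numbers involved lie in $(-\Theta,\Theta)$. Finally, let $\gamma$ be the affine function of $e^{kr}$ on $[-\Theta,\Theta]$ which fixes $\pm\Theta$. Then
$$
\gamma^{-1}\Big(\frac{\gamma(r)+\gamma(r')}2\Big)=\frac1k\log\frac{e^{kr}+e^{kr'}}2 .
$$
Letting $k\to\pm\infty$, we see that the maximum and the minimum of two numbers are attainable.

\begin{proof}[Proof of Theorem \ref{nonl}]
For linear layers we have $|u^\eps|\le T\|f\|_\infty$, so compactness follows as in Theorem \ref{nec}. For $\eps<\rho$, inequality \eqref{M} is the weak maximum principle in $L^l_\rho$, and it passes to the limit. This proves (1). We prove (2) and (3) together.

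{\it Step (a): reduction to finitely many sources.} We claim that
\begin{equation}\label{lip}
\|Sf_1-Sf_2\|_\infty\le T\|f_1-f_2\|_\infty .
\end{equation}
Let $K>\|f_1-f_2\|_\infty$. By \eqref{M}, the function $Sf_1-Sf_2-Kt$ attains its maximum over $\Omega\times[0,T]$ in $\overline{\Omega_\rho}\times[0,T]$ for small $\rho$. As it is a strict subsolution, the maximum is attained at $t=0$. This gives \eqref{lip}.

Choose a countable family in $C_c^\infty(Q)$ such that each $f\in C_c^\infty(Q)$ lies between two of its members which are arbitrarily close in the maximum norm. Solutions of \eqref{layer2} depend monotonically on $f$. By \eqref{lip}, convergence in $L^1(0,T;L^1_{loc}(\Omega))$ for this family implies the same convergence for all $f$. Interior estimates make it locally uniform.

It is therefore enough to fix $\eps$ and sources $f_1,\dots,f_m$ supported in $\Omega_\eps\times(0,T)$, and to approximate the functions $u_q=Sf_q$ arbitrarily well in $L^1(\Omega_\eps\times(0,T))$ by a single layer.

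{\it Step (b): the scheme.} We use the semigroup $E(t)=e^{-tG}$ of Section \ref{s-suff} with $b=1$, $\Omega'=\Omega_{\eps/8}$ and $V=L_{\eps/8}$. We take $\theta=1$ for $d\ge\eps/4$. Let $h=T/n$ be small, $t_k=kh$ and $\rho=3\eps/4$. We describe the construction in one component of the layer and drop the index $l$.

Let $\{x_i\}$ be a maximal $h$-separated subset of $\Gamma_\rho$, and let $O_i$ be the ball with center $x_i$ and radius $h^2$. For a function $v$ of $(x,t)$ put $p_{ij}(v)=\av_{O_i}v(t_j-)$ for $j\ge1$, and $p_{i0}(v)=0$. Partition $Y=\{\eps/8<d<\eps/2\}$ into cells $C$ of diameter at most $h$, and choose points $y_C\in C$.

We need functions $\Phi_{C,k}$ of the variables $(p_{ij})_{j\le k}$ which are $1$-Lipschitz in the maximum norm and satisfy
\begin{equation}\label{gate}
|\Phi_{C,k}(p(u_q))-u_q(y,t_k)|\le C_0h\qquad\text{for }y\in C,\ q=1,\dots,m,
\end{equation}
with $C_0$ independent of $h$.

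Suppose that $S$ is linear. We apply \eqref{M} to linear combinations of the $u_q$ and use the separation theorem in $\bR^m$. It follows that the vector $(u_q(y_C,t_k))_q$ is a convex combination of the vectors $(u_q(z))_q$ with $z\in\Gamma_\rho\times[0,t_k]$. Replacing each $z$ by a nearest point $(x_i,t_j)$ with $j\le k$, we obtain a convex combination $\Phi_{C,k}$ of the $p_{ij}$ satisfying \eqref{gate}.

In the general case we use a McShane type formula,
$$
\Phi_{C,k}(p)=\min_{q\le m}\Big(u_q(y_C,t_k)+\max_{i,\ j\le k}\big(p_{ij}-p_{ij}(u_q)\big)\Big).
$$
At $p=p(u_q)$ the term with index $q$ equals $u_q(y_C,t_k)$. By \eqref{M}, every other term is at least $u_q(y_C,t_k)-O(h)$. Thus \eqref{gate} holds again.

Let $U$ solve $U_t+GU=f$ between the times $t_k$, with $U(0)=0$. At time $t_k$ we do the following. We replace $U$ on each $O_i$ by its mean $p_{ik}(U)$ and copy this number to an unused register in $V$. Then we set $U=\Phi_{C,k}(p(U))$ on each cell $C$, doing all computations in further registers in $V$. Registers are unaffected by $E(t)$, and an unused one supplies the value $p_{i0}=0$.

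Only finitely many numbers occur for the sources $f_1,\dots,f_m$, and we take $\Theta$ larger than all of their absolute values. By Lemma \ref{gates} the transitions at the times $t_k$ are attainable. If $S$ is linear, they are attainable by linear layers.

{\it Step (c): the error.} Let $f=f_q$, $u=u_q$ and $e=U-u$ in $\Omega'$. Between the times $t_k$ we have $e_t+Ge=-F$, with $F$ given by \eqref{F}. Now $F$ is bounded and vanishes for $d\ge\eps/4$.

Choose smooth functions $\zeta\ge0$ and $1\le\varrho\le2$ such that
$$
\zeta=\begin{cases}1,&d\le\eps/4,\\0,&d\ge\eps/2,\end{cases}\qquad
\varrho=\begin{cases}2,&d\le\eps/2,\\1,&d\ge5\eps/8 .\end{cases}
$$
Since $G\zeta$ and $G\varrho$ are bounded, $E(s)\zeta\le\zeta+C_1s$ and $E(s)\varrho\le(1+C_1s)\varrho$. Hence, if $|e(t_{k-1}+)|\le e_{k-1}\varrho$ for a number $e_{k-1}$, then
$$
|e(t)|\le(1+C_1h)e_{k-1}\varrho+C_2h\zeta+C_2h^2\qquad\text{for }t\in(t_{k-1},t_k).
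$$
With a sufficiently large $C_3$, independent of $h$, we define the nondecreasing sequence
$$
e_0=0,\qquad e_k=\max\{(1+C_3h)e_{k-1}+C_3h^2,\ C_0h\}.
$$
We show by induction that $|e(t_k+)|\le e_k\varrho$ and $|p_{ik}(U)-p_{ik}(u)|\le e_k$.

In $\Omega'\setminus Y$ we have $\zeta=0$. On the balls $O_i$ we have $\varrho=1$, and averaging adds an error $O(h^2)$. This gives the second claim, and the first one outside $Y$. In $Y$, the Lipschitz property of $\Phi_{C,k}$ and \eqref{gate} give
$$
|e(t_k+)|\le e_k+C_0h\le2e_k=e_k\varrho .
$$
The induction is complete. Since $e_n=O(h)$, we conclude that $U\to u$ uniformly in $\Omega_\eps\times(0,T)$ as $h\to0$.

{\it Step (d): back to the heat equation.} Fix $h$. On $(t_k,t_{k+1})$ we use a short layer approximating the transition at $t_k$, followed by $a=a_\sigma$, $b=1$, $g=0$. Consider the solution starting from $U(t_k-)$. It is bounded independently of the approximation, because $g=0$ for $|u|\ge\Theta$. By \eqref{sigma} it can be made arbitrarily close to $U$ in $L^1(\Omega\times(t_k,t_{k+1}))$, and to $U(t_{k+1}-)$ in $L^2(\Omega)$.

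We choose these layers backwards in time, starting from the last interval. At each stage the solution on the later intervals depends continuously on its initial datum. Hence the resulting solutions of \eqref{layer2} are as close to $U$ in $L^1(Q)$ as we wish, simultaneously for $f_1,\dots,f_m$. In view of Steps (a) and (c), the proof is complete.
\end{proof}

\end{document}
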